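# Exact tuning of spin-orbit coupled Bose-Einstein condensates in deep optical lattices: flattest band edges and Floquet solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary condensate with spin-orbit coupling (SOC) $\chi$, loaded in a deep optical lattice and driven by a Zeeman field of period $T$, is studied without time averaging. For harmonic driving we obtain the exact borders between the lobes and the flat portions of the lowest quasi-energy curve, in an explicit frequency range. Shaped driving is then shown to go beyond any rescaling of the SOC. The averaged band minimum is at most quartic, whereas every even order $2m<\chi T$ is produced by a field with finitely many harmonics. This limit is asymptotically sharp for the zero-momentum edge. For attractive interaction $g$ and norm $N$, exact Floquet solitons exist below such an edge, with binding energy of order $(gN)^{2m/(2m-1)}$, and no soliton is bound more deeply in order of magnitude. The averaged model cannot exceed $(gN)^{4/3}$. The optimal harmonic tuning for weakly bound solitons is also located.

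## I. Introduction

Spin-orbit coupling ties the motion of a particle to its internal state. In solids its strength is largely fixed by the material. In Bose-Einstein condensates (BEC) it is created by lasers [1] and can be adjusted by fast periodic modulation [2,3]. This gives control over the bottom of the dispersion curve, which becomes quartic where a single minimum splits in two [4].

For deep lattices, Salerno, Abdullaev, Gammal and Tomio [5] added a Zeeman field $\Omega_0+\Omega_1\cos\omega t$ to the tight-binding model of Ref. [6]. Averaging in the limit $\omega\to\infty$, they found the rescaling $\chi\to\chi J_0(\alpha)$, with $\alpha=2\Omega_1/\omega$. The lowest level of the averaged system consists of lobes joined by flat lines. They also computed solitons numerically and observed a value of $\alpha$ at which these are best localized.

Later work on a related lattice included shaking, multiphoton resonances and second-order tunneling, within high-frequency expansions [7]. Perturbative corrections to the Bessel law are known for driven two-level systems [8,9]. Dispersions have been designed by momentum-dependent driving [10] and by quantum signal processing [11,12], in particular for the Ising chain [13]. Solitons with high even-order dispersion have been observed in optics [14], and lattice Floquet solitons have been computed numerically [15]. To our knowledge, it was not known how flat a band edge a uniform Zeeman field of given period can produce, or how strongly it can bind a soliton.

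The aim of this paper is to answer these questions for the unaveraged model of Ref. [5]. The main result is the sharp law (13) for the attainable order of the band edge, together with its nonlinear consequence (22). We also replace the averaged description of the lobes by the exact criterion (12), and we account for the optimal tuning through Eq. (23).

The paper is organized as follows. In Sec. II we reduce the linear problem to one entire function. Harmonic driving is treated in Sec. III and shaped driving in Sec. IV. In Sec. V we construct the solitons and bound their norm. Sec. VI contains parameter examples and conclusions.

## II. Model equations and exact quasi-energy spectrum

With $\psi_n=(u_n,v_n)^T$, $n\in\mathbb Z$, and equal attractive interactions $\gamma_1=\gamma_2=\gamma=-g$, the model of Ref. [5] reads

$$
i\dot\psi_n=-\Gamma(\psi_{n+1}+\psi_{n-1})+\frac{i\chi}{2}\sigma_x(\psi_{n+1}-\psi_{n-1})+\Omega(t)\sigma_z\psi_n-g|\psi_n|^2\psi_n. \tag{1}
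$$

The norm $N=\sum_n|\psi_n|^2$ is conserved. We write $\Omega(t)=\Omega_0+\dot\beta(t)$, where the waveform $\beta$ is real, smooth and periodic, with period $T=2\pi/\omega$. Throughout, $\Gamma,\Omega_0,\chi>0$ and

$$
\omega\ge4W,\qquad W\equiv2\Gamma+\Omega_0. \tag{2}
$$

Neither the driving amplitude nor $\chi/\omega$ is assumed small. We abbreviate

$$
\theta=\Omega_0T,\qquad a=2\Gamma T,\qquad L=\chi T,
$$

so that Eq. (2) means $\theta+a\le\pi/2$.

The substitution $\psi_n=e^{-i\beta\sigma_z}\Psi_n$ preserves the nonlinear term. At crystal momentum $k$, the linear Hamiltonian becomes

$$
H_k(t)=-2\Gamma\cos k+\Omega_0\sigma_z-\chi\sin k\;\sigma(2\beta(t)),
$$

where $\sigma(\varphi)=\sigma_x\cos\varphi-\sigma_y\sin\varphi$. The propagator over one period is $e^{ia\cos k}M(\chi\sin k)$, with

$$
M(\lambda)=e^{-i\theta\sigma_z}\,\mathcal T\exp\Big[i\lambda\int_0^T\sigma(\varphi(t))\,dt\Big],\qquad \varphi(t)=2\Omega_0t+2\beta(t). \tag{3}
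$$

Here $\mathcal T$ denotes time ordering.

The discriminant $\Delta(\lambda)=\frac12\operatorname{tr}M(\lambda)$ is entire, of exponential type at most $T$, and $\Delta(0)=\cos\theta$. It is even, because $M(-\lambda)=\sigma_zM(\lambda)\sigma_z$. For real $\lambda$ we have $M\in SU(2)$, so $\Delta$ is real and $|\Delta|\le1$. Bernstein's inequality [16] then gives, for every waveform,

$$
|\Delta^{(j)}(\lambda)|\le T^j\qquad(\lambda\in\mathbb R). \tag{4}
$$

The quasi-energies, modulo $\omega$, are

$$
E_\pm(k)=-2\Gamma\cos k\pm T^{-1}\arccos\Delta(\chi\sin k). \tag{5}
$$

In particular $E_-(0)=-W$ and $E_+(k)=-E_-(\pi-k)$. Also $E_-(\pi-k)>E_-(k)$ for $|k|<\pi/2$, so minima need only be sought in $|k|\le\pi/2$.

We say that the band has an **edge of order $2m$** if $E_-(k)>-W$ for all $k\ne0$ in the Brillouin zone, and $E_-(k)+W\sim ck^{2m}$ as $k\to0$ with $c>0$. The whole spectrum then lies in $[-W,W]+\omega\mathbb Z$, and there is a gap below $-W$.

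In the averaged model, $E_-=-2\Gamma\sqrt{1-z}-(\Omega_0^2+\chi_{\rm eff}^2z)^{1/2}$, with $z=\sin^2k$. Therefore

$$
\partial_z^2E_-\ge\Gamma/2\qquad\text{(averaged model)}, \tag{6}
$$

and no value of $\chi_{\rm eff}$ gives an order higher than four.

To treat the exact problem, put $s=|\sin k|$ and introduce

$$
G(s)=\cos\big(\theta+a-a\sqrt{1-s^2}\big)=\cos\theta-\sum_{j\ge1}c_js^{2j}. \tag{7}
$$

For $|k|\le\pi/2$, Eq. (5) shows that $E_-+W$ has the sign of $\Delta(\chi s)-G(s)$. The ratio of the second quantity to the first tends to $T\sin\theta$ as $k\to0$. Hence an edge of order $2m$ occurs exactly when $\Delta(\chi s)-G(s)$ is positive on $(0,1]$ and has a zero of order $2m$ at $s=0$.

We shall need the properties

$$
c_j\ge c\,j^{-3/2}>0,\qquad \sum_{j\ge1}c_j\le\cos\theta, \tag{8}
$$

where $c$ depends only on $a$ and $\theta$. To prove them, note that as a function of $z=s^2$, $G$ satisfies $4(1-z)G''-2G'+a^2G=0$. This gives $c_1=\frac a2\sin\theta$, $8c_2=2c_1+a^2\cos\theta$, and

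$$
4(j+1)(j+2)c_{j+2}=2(j+1)(2j+1)c_{j+1}-a^2c_j\qquad(j\ge1).
$$

Since $\cot\theta\ge\tan a\ge a$, we have $4c_2\ge a^2c_1$. The case $j=1$ then gives $c_3\ge c_2/3$. If $j\ge2$ and $c_{j+1}\ge c_j/3>0$, the bound $3a^2/4<2$ yields

$$
\frac{c_{j+2}}{c_{j+1}}\ge\frac{2j+1}{2j+4}-\frac{2}{(j+1)(j+2)}\ge\frac13 .
$$

This closes the induction. The middle expression equals $1-3/(2j)+O(j^{-2})$, which proves the first part of Eq. (8). The second part follows from $\sum c_j=G(0)-G(1)$ and $G(1)\ge0$.

## III. Spectral properties of the harmonically tuned linear system

Let $\beta=(\alpha/2)\sin\omega t$, as in Ref. [5], and set $\nu=2\Omega_0/\omega=\theta/\pi$. Since $\sigma(\varphi)\sigma(\varphi')=e^{i(\varphi-\varphi')\sigma_z}$, the coefficient of $\lambda^2$ in $\Delta$ is

$$
-\iint_{0<t'<t<T}\cos[\varphi(t)-\varphi(t')-\theta]\,dt\,dt'.
$$

The integrand is unchanged by $(t,t')\to(t'+T,t)$. The integral is therefore half of the one over $0<t'<T$, $0<u=t-t'<T$. Integrating over $t'$, and putting $\omega u/2=\pi/2+x$, we obtain

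$$
\begin{aligned}
&-\frac T2\int_0^T\cos[\Omega_0(2u-T)]\,J_0\Big(2\alpha\sin\frac{\omega u}2\Big)du\\
&\qquad=-\frac{T^2}{\pi}\int_0^{\pi/2}\cos(2\nu x)J_0(2\alpha\cos x)\,dx=-\frac{T^2}{2}J_\nu(\alpha)J_{-\nu}(\alpha).
\end{aligned}
$$

The last step is Neumann's product formula (Ref. [17], §5.43). Consequently $E_-(k)=-W+Dk^2+O(k^4)$, with

$$
D(\alpha)=\Gamma-\frac{\chi^2}{2\Omega_0}\,\frac{\pi\nu}{\sin\pi\nu}\,J_\nu(\alpha)J_{-\nu}(\alpha). \tag{9}
$$

This is a closed form of the known second-order shift of a driven two-level system [9]. What we add is control of the whole band, uniformly in $\alpha$.

By Eq. (4), the remainder of $\Delta(\chi s)$ after its quadratic term is at most $L^4s^4/24$ in modulus. Since all $c_j$ are positive,

$$
\Delta(\chi s)-G(s)\ge TD\sin\theta\;s^2+\Big(c_2-\frac{L^4}{24}\Big)s^4,\qquad0\le s\le1. \tag{10}
$$

The last coefficient is positive when

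$$
L^4<3a(\sin\theta+a\cos\theta). \tag{11}
$$

This condition does not involve $\alpha$ and holds at all sufficiently high frequencies. Under it, the edge is of order two for $D>0$ and of order four for $D=0$. For $D<0$ the band falls below $-W$ near $k=0$.

We conclude that, under conditions (2) and (11), for every driving amplitude,

$$
\boxed{\;\min_kE_-(k)=-W\iff J_\nu(\alpha)J_{-\nu}(\alpha)\le\frac{2\Gamma\Omega_0}{\chi^2}\,\frac{\sin\pi\nu}{\pi\nu}.\;} \tag{12}
$$

The flat lines of Ref. [5] thus remain exactly flat at finite frequency, and the lobes end exactly at the zeros of $D$. There are finitely many lobes, because $D$ is analytic and tends to $\Gamma$ as $\alpha\to\infty$. For $\nu\to0$ we recover the averaged threshold $J_0^2=2\Gamma\Omega_0/\chi^2$.

Notice that $J_\nu J_{-\nu}\simeq(\cos\pi\nu+\sin2\alpha)/(\pi\alpha)$ at large $\alpha$. This is negative in recurring windows, where no real $\chi_{\rm eff}$ reproduces the curvature.

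## IV. Spectral properties under shaped modulations

Let $2m_*$ be the largest order of an edge attainable by a waveform of period $T$. In this section we prove the following.

*Every even order $2m<\chi T$ is attained by a Zeeman field with mean $\Omega_0$ and finitely many harmonics. Conversely, for fixed $\Gamma,\Omega_0,T$ and large $\chi$,*

$$
\boxed{\;\chi T-2\le2m_*\le\chi T+C(\chi T)^{1/3}(\ln\chi T)^{2/3},\;} \tag{13}
$$

*where $C$ depends only on $a$ and $\theta$. The upper bound holds for all driving amplitudes.*

### Upper bound

Suppose $\Delta(\chi s)=G(s)+O(s^{2m})$ with $m\ge2$, and put

$$
y(x)=\frac{\Delta(0)-\Delta(x/T)}{x^2}.
$$

This function is entire of type at most one. By Eq. (4), $|y|\le\min(1/2,\,2/x^2)$ on the real axis, so $\int|y|\le4$. The Paley-Wiener theorem gives

$$
y(x)=\int_{-1}^1e^{i\xi x}\rho(\xi)\,d\xi,\qquad\int_{-1}^1|\rho|\le4/\pi<2 .
$$

Comparing Taylor coefficients with Eq. (7), we find

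$$
\int\xi^{2j}\rho\,d\xi=(-1)^j(2j)!\,c_{j+1}L^{-2j-2}\qquad(0\le j\le m-2).
$$

For an integer $p\le m-2$, integrate $\rho$ against the Chebyshev polynomial

$$
\cos(2p\arcsin\xi)=\sum_{j=0}^p\frac{(-1)^j\xi^{2j}}{(2j)!}\prod_{l=0}^{j-1}4(p^2-l^2),
$$

which is bounded by one on $[-1,1]$. The result is

$$
\sum_{j=0}^pc_{j+1}\prod_{l=0}^{j-1}\frac{4(p^2-l^2)}{L^2}\le2L^2. \tag{14}
$$

All terms are positive. The term $j=1$ already bounds $p$, so the order is finite for every $\chi$.

Now let $2p=L+h$ with $0<h\le L$, and keep only the term $j=\lfloor\sqrt{hL}/2\rfloor$. Each factor in its product is at least $1+h/L$. By Eq. (8), $(1+h/L)^j\le CL^{7/2}$. Taking logarithms gives $h^{3/2}\le C\sqrt L\,\ln L$. Since this applies to every $p\le m-2$ in the stated range, the upper bound in Eq. (13) follows.

### A target discriminant

Let $2m<L$. For $1\le j\le m-1$ define

$$
f_j(s)=s^{2j}\Big[1-\frac1{I_j}\int_0^{ms}\frac{J_m(x)^2}{x^{2j+1}}\,dx\Big],\qquad I_j=\int_0^\infty\frac{J_m(x)^2}{x^{2j+1}}\,dx .
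$$

The integrand is odd and entire, and it vanishes like $x^{2m-2j-1}$. Hence $f_j$ is even and entire, of type at most $2m$. Moreover $f_j=s^{2j}+O(s^{2m})$, and $0\le f_j\le s^{2j}$ for real $s$.

We use two facts from Ref. [17]. With $B_j=4^{-j}\binom{2j}{j}$, the Weber-Schafheitlin integral (§13.41) gives

$$
I_j=\frac{B_j}{2m\prod_{l=1}^j(m^2-l^2)}\ge\frac{B_j}{2m^{2j+1}}.
$$

Also, $J_m(x)^2\le(2/\pi)(x^2-m^2)^{-1/2}$ for $x>m$ (§13.74). For $s\ge1$ these yield

$$
f_j(s)=\frac{1}{m^{2j}I_j}\int_1^\infty\frac{J_m(msv)^2}{v^{2j+1}}\,dv
\le\frac{1}{m^{2j+1}I_j}\,\frac2\pi\int_1^\infty\frac{dv}{v^{2j+1}\sqrt{v^2-1}}
=\frac{B_j}{m^{2j+1}I_j}\le2 .
$$

Thus $0\le f_j\le2$ on the whole real axis. Set

$$
F(\lambda)=\cos\theta-\sum_{j=1}^{m-1}c_jf_j(\lambda/\chi). \tag{15}
$$

Its type is at most $2m/\chi<T$. By Eq. (8), $|F|\le\cos\theta<1$ on the real axis. Comparison with Eq. (7) gives

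$$
F(\chi s)-G(s)=O(s^{2m}),\qquad F(\chi s)-G(s)\ge c_ms^{2m}\quad(0\le s\le1). \tag{16}
$$

### Realization by a Zeeman field

We prove a general statement.

*Let $F$ be even, real and entire, of type at most $T'$ with $0<T'<T$. Assume $\sup_{\mathbb R}|F|<1$ and $F(0)=\cos\theta$. For any $m,\eta,\Lambda$ there is a real trigonometric polynomial $\beta$ of period $T$ such that*

$$
\Delta-F=O(\lambda^{2m}),\qquad|\Delta-F|\le\eta\quad\text{for complex }|\lambda|\le\Lambda. \tag{17}
$$

Discriminants of Dirac operators with complex potentials are characterized in Ref. [18]. Here the field must be real with a prescribed mean, so we use instead the factorization underlying quantum signal processing [11,12]. We repeat its proof because we need continuity in parameters.

*Step 1: periodic approximation.* Put $\kappa=T'/(2m)$ and

$$
F_b=F+\sum_{j=1}^{m-1}b_j\sin^{2j}(\kappa\lambda).
$$

Here $b$ ranges over a closed ball $|b|\le b_0$. We take $b_0$ so small that $\sup_{\mathbb R}|F_b|<1$ uniformly, and $|F_b-F|\le\eta/2$ on the disc $|\lambda|\le\Lambda$. For a large even $d$ and $\tau=T/d$, form the Levitan sum

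$$
P_b(\lambda)=\sum_{l\in\mathbb Z}F_b(\lambda+l\pi/\tau)\,\frac{\sin^2\tau\lambda}{(\tau\lambda+l\pi)^2}.
$$

On the real axis the weights are nonnegative and sum to one, so $|P_b|<1$. Also $P_b(0)=\cos\theta$.

The bound $|F_b(\lambda)|\le e^{T'|\mathrm{Im}\lambda|}$ [16] shows that $P_b$ is entire of type at most $T'+2\tau\le T$. It also shows that $P_b\to F_b$ on the disc as $d\to\infty$, uniformly in $b$. Being even with period $\pi/\tau$, $P_b$ is a trigonometric polynomial in $x=\tau\lambda$, with even frequencies of modulus at most $d$.

*Step 2: factorization.* By the Fejér-Riesz theorem, $1-P_b^2=|Q(e^{2ix})|^2$, where $Q$ is a real polynomial of degree at most $d$ without zeros in the closed unit disc. Normalized by $Q(0)>0$, it depends continuously on $b$, and $Q(1)=\sin\theta$. Define real functions $Z,X$ and a matrix $A$ by

$$
Z+iX=e^{-idx}Q(e^{2ix}),\qquad A(x)=P_b-iZ\sigma_z-iX\sigma_x=\sum_{l}C_le^{ilx},
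$$

where $l=-d,-d+2,\dots,d$. Then $A(x)\in SU(2)$, $A(0)=e^{-i\theta\sigma_z}$ and $A(-x)=\sigma_zA(x)\sigma_z$. Hence $C_{-d}=\sigma_zC_d\sigma_z$, and this matrix is nonzero because $Q(0)\ne0$.

From $\det A=1$, $C_d$ has rank one, say $C_d=uv^\dagger$ with $|v|=1$. Unitarity gives $C_dC_{-d}^\dagger=0$, that is, $v^\dagger\sigma_zv=0$. Therefore

$$
\Pi\equiv vv^\dagger=\frac{C_d^\dagger C_d}{\operatorname{tr}C_d^\dagger C_d}=\frac{1+\sigma(\varphi_1)}2
$$

for some angle $\varphi_1$. We have $C_d(1-\Pi)=C_{-d}\Pi=0$. So $A(x)e^{-ix\sigma(\varphi_1)}$ has degree $d-1$ and the same symmetry as $A$. Its top coefficient is nonzero, since multiplying it by $\Pi$ returns $C_d$. Repeating the step gives

$$
A(x)=e^{-i\theta\sigma_z}e^{ix\sigma(\varphi_d)}\cdots e^{ix\sigma(\varphi_1)}.
$$

The projectors are continuous in $b$. As the ball is simply connected, so are suitable choices of the angles. The last formula is Eq. (3) for the discontinuous waveform $\beta_b=\varphi_l/2-\Omega_0t$ on $(l-1)\tau<t<l\tau$.

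*Step 3: smoothing.* Duhamel's formula applied to Eq. (3) gives

$$
\|M-\tilde M\|\le2|\lambda|e^{T|\lambda|}\int_0^T|\beta-\tilde\beta|\,dt .
$$

The Fejér means of $\beta_b$ converge in $L^1$, uniformly in $b$. We therefore obtain trigonometric waveforms whose discriminants $\Delta_b$ are continuous in $b$. On the disc they are as close to $F_b$ as we wish, and in particular within $\eta/2$.

Since $\Delta_b$ is even and $\Delta_b(0)=F(0)$, there is a unique $\tilde b(b)$ with $\Delta_b=F_{\tilde b}+O(\lambda^{2m})$. By Cauchy's estimates we can arrange $|\tilde b(b)-b|\le b_0$. Brouwer's theorem, applied to $b\mapsto b-\tilde b(b)$, gives a point with $\tilde b=0$. This proves Eq. (17).

Finally, apply Eq. (17) to the function (15), with $\Lambda=\chi$ and $\eta=c_m/2$. The Schwarz lemma gives $|\Delta-F|\le\frac12c_m|\lambda/\chi|^{2m}$. By Eq. (16),

$$
\Delta(\chi s)-G(s)=O(s^{2m}),\qquad\Delta(\chi s)-G(s)\ge\tfrac12c_ms^{2m}\quad(0\le s\le1).
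$$

The edge is thus of order exactly $2m$, and the proof of Eq. (13) is complete.

## V. SOC tuned Floquet solitons

We now take $g>0$. Let $E_0=\min E_-$ and $\mu=E_0-\delta$, with a small binding energy $\delta>0$. A Floquet soliton is a nonzero solution $\Psi_n=e^{-i\mu t}\phi_n(t)$, where $\phi$ is $T$-periodic and continuous with values in $\ell^2$. It obeys

$$
(K-\mu)\phi=g|\phi|^2\phi,\qquad K=H(t)-i\partial_t .
$$

We consider two situations, each with its own momentum scale $\ell$:

- **(i)** Any waveform with an edge of order $2m$. Here $\ell=\delta^{1/(2m)}$.
- **(ii)** Harmonic driving under condition (11), with $\alpha$ in a small neighborhood of a zero $\alpha_c$ of $D$. Here $\ell=\delta^{1/2}(|D|+\delta^{1/2})^{-1/2}$.

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds. Their constants do not depend on $\delta$ or $g$, nor on $\alpha$ in case (ii). We prove the following.

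*For every sufficiently small $\delta$, all Floquet solitons satisfy $gN\gtrsim\delta/\ell$. There is an exponentially localized one with*

$$
gN\asymp\delta/\ell,\qquad n_{\rm eff}\equiv N^2\Big/\Big(\frac1T\int_0^T\sum_n|\phi_n|^4dt\Big)\asymp1/\ell. \tag{18}
$$

The participation number $n_{\rm eff}$ measures the width of the soliton.

### Linear estimates

In case (i), $E_--E_0\asymp k^{2m}$, with minimum at $k_0=0$.

In case (ii), $E_-$ is analytic in $z=\sin^2k$ and $\alpha$ near $(0,\alpha_c)$. Its $z$-derivative at $z=0$ is $D$, and its second derivative is positive there by Eq. (10). Away from $k=0$, the band stays a fixed distance above $-W$. Hence $E_--E_0\asymp Dk^2+k^4$ for $D\ge0$, with $k_0=0$. For $D<0$ we have $E_--E_0\asymp(k^2-k_0^2)^2$, with $k_0^2\asymp|D|$.

In both cases, therefore,

$$
\int_{-\pi}^{\pi}\frac{dk}{E_-(k)-\mu}\asymp\frac\ell\delta,\qquad E_-(k)-\mu\asymp\delta\quad\text{for }|k-k_0|\le\ell. \tag{19}
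$$

Let $U_k(t,t')$ be the linear propagator. The resolvent $R=(K-\mu)^{-1}$ on periodic functions is given by

$$
\widehat{Rf}(k,t)=i\big[1-e^{i\mu T}U_k(t,t-T)\big]^{-1}\int_{t-T}^te^{i\mu(t-t')}U_k(t,t')\hat f(k,t')\,dt'.
$$

Relative to the measure $dt'/T$, its kernel has norm

$$
r(k)=\max_\pm\frac{T}{2|\sin[T(E_\pm(k)-\mu)/2]|}\asymp\frac1{E_-(k)-\mu}.
$$

Here we used that the next band below $E_0$ lies at a fixed distance, by Eq. (2).

Norms of $f$ will refer to $\sum_n\int dt/T$, and norms of $r$ to $dk/2\pi$. From Eq. (19) and $r\lesssim1/\delta$, we get $\|r\|_p\lesssim\ell^{1/p}/\delta$. The Hölder and Hausdorff-Young inequalities give

$$
\begin{gathered}
\|Rf\|_\infty\le\|r\|_1\|f\|_1,\qquad\|Rf\|_4\le\|r\|_2\|f\|_{4/3},\\
\sup_t\|Rf(t)\|_{\ell^2}\le\|r\|_4\|f\|_{4/3}.
\end{gathered}\tag{20}
$$

### Bounds for all solitons

Apply the first two inequalities of Eq. (20) to $\phi=gR(|\phi|^2\phi)$. They give $\|\phi\|_\infty\le g\|r\|_1N\|\phi\|_\infty$ and $\|\phi\|_4\le g\|r\|_2\|\phi\|_4^3$. Hence

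$$
gN\ge\frac1{\|r\|_1}\gtrsim\frac\delta\ell,\qquad g\|\phi\|_4^2\gtrsim\frac{\delta}{\sqrt\ell}. \tag{21}
$$

### Existence

We use the dual variational method, which has been applied to breathers of wave equations [19]. Stationary lattice gap solitons were obtained variationally in Ref. [20]. Define

$$
S=\sup\{\langle f,Rf\rangle:\ \|f\|_{4/3}=1\},
$$

which is finite by Eq. (20).

To bound $S$ from below, let $K_k=H_k(t)-i\partial_t$, whose eigenvalues are $E_\pm(k)+\omega\mathbb Z$. Let $\zeta(t)$ be the normalized eigenfunction of $K_{k_0}$ with eigenvalue $E_0$. For $|k-k_0|\le\ell$ we have $\|(K_k-E_0)\zeta\|\lesssim\ell$.

All eigenvalues of $K_k$ other than $E_-(k)$ lie a fixed distance from $E_0$, because $k$ is small and $\Omega_0>0$. So $\zeta$ has weight $1-O(\ell^2)$ on the eigenvalue $E_-(k)$. By Eq. (19), $\langle\zeta,(K_k-\mu)^{-1}\zeta\rangle\gtrsim1/\delta$.

Take $f_n=h(\ell n)e^{ik_0n}\zeta(t)$, where $h\neq0$ has a smooth Fourier transform supported in $[-1,1]$. Then $\|f\|_2^2\asymp\ell^{-1}$ and $\|f\|_{4/3}^2\asymp\ell^{-3/2}$. It follows that

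$$
S\gtrsim\sqrt\ell/\delta .
$$

Ekeland's principle [21] provides a maximizing sequence $f^{(j)}$ such that $w^{(j)}=Rf^{(j)}$ satisfies

$$
w^{(j)}-S|f^{(j)}|^{-2/3}f^{(j)}\to0\quad\text{in }L^4 .
$$

Consequently $\|w^{(j)}\|_4\to S$, and $|w^{(j)}|^2w^{(j)}-S^3f^{(j)}\to0$ in $L^{4/3}$.

By Eq. (20), $\|w^{(j)}(t)\|_{\ell^2}\le\|r\|_4$. The inequality $\|w\|_4^4\le\|w\|_\infty^2\|w\|_2^2$ then keeps $\|w^{(j)}\|_\infty$ away from zero. After lattice translations, $\sup_t|w_0^{(j)}(t)|$ stays away from zero.

The equation $(K-\mu)w^{(j)}=f^{(j)}$ bounds the time derivative of each component in $L^{4/3}$. By the Arzelà-Ascoli theorem, a subsequence converges uniformly in $t$ at every site. Its limit $w$ is nonzero and satisfies

$$
(K-\mu)w=S^{-3}|w|^2w,\qquad\|w(t)\|_{\ell^2}\le\|r\|_4,\qquad\|w\|_4\le S .
$$

The two bounds follow from Fatou's lemma, and the equation makes $w$ continuous in $\ell^2$. Thus $\phi=(gS^3)^{-1/2}w$ is a Floquet soliton, with

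$$
gN\le\frac{\|r\|_4^2}{S^3}\lesssim\frac\delta\ell,\qquad g\|\phi\|_4^2\le\frac1S\lesssim\frac\delta{\sqrt\ell}.
$$

Together with Eq. (21), this proves Eq. (18).

It remains to check the decay. The kernel of $R$ is analytic in $k$ near the real axis. So $q_n=\sup_t|\phi_n(t)|$ obeys $q_n\le C\sum_{n'}e^{-2\epsilon|n-n'|}q_{n'}^3$ for some $\epsilon>0$. Also $q_n\to0$, because the orbit is compact in $\ell^2$. Multiply by $\min(e^{\epsilon|n|},Y)$, take the supremum over $n$, and absorb the distant sites into the left side. The resulting bound is independent of $Y$, so $q_n\le Ce^{-\epsilon|n|}$.

### Consequences

In case (i), Eq. (18) becomes

$$
\boxed{\;\delta\asymp(gN)^{2m/(2m-1)},\qquad n_{\rm eff}\asymp(gN)^{-1/(2m-1)}.\;} \tag{22}
$$

By Eq. (21), no soliton near this edge has a binding energy of larger order.

For comparison, Eq. (6) gives $\int dk/(E_--\mu)\lesssim\delta^{-3/4}$ in the averaged model, uniformly in $\chi_{\rm eff}$. The argument leading to Eq. (21) then gives $\delta\lesssim(gN)^{4/3}$ for all of its solitons below the band. Whenever $\chi T>6$, a shaped field therefore exceeds every averaged tuning by a factor that diverges as $gN\to0$.

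In case (ii), the smallest norm that supports a soliton of binding energy $\delta$ satisfies

$$
gN_{\min}(\alpha,\delta)\asymp\delta^{1/2}\big(|D(\alpha)|+\delta^{1/2}\big)^{1/2}. \tag{23}
$$

Any $\alpha$ that minimizes this norm in the neighborhood of $\alpha_c$ must have $|D(\alpha)|\lesssim\delta^{1/2}\asymp(gN)^{2/3}$. In the weak-binding limit, the optimal tuning thus approaches the border of a lobe. There the width scales as $(gN)^{-1/3}$, instead of the usual $(gN)^{-1}$.

## VI. Discussion and Conclusions

We first illustrate the conditions with the values $\Gamma=0.3$ and $\Omega_0=1.352$ of Ref. [5], for which $4W=7.808$.

For $\chi=1.5$ and $\omega=9$, the two sides of Eq. (11) are about $1.20$ and $1.33$, and their ratio decreases as $\omega$ grows. The criterion (12) is therefore exact for all $\omega\ge9$ and all amplitudes. In Ref. [5], the localization peak was found numerically at $\alpha$ between $1.13$ and $1.23$, at moderate interactions, while the averaged lobe ends at $\alpha\approx1.337$. Equation (23) identifies the quartic edge at the lobe border as the origin of such a peak.

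For the value $\chi=7.5$, also used there, the choice $\omega=4W$ gives $\chi T\approx6.04$. A sextic edge is then attainable, with solitons bound as $(gN)^{6/5}$.

These statements concern the tight-binding equation (1), and the nonlinear ones assume equal interactions. We have not bounded the amplitudes or the number of harmonics of the shaped fields, and the constants in Eq. (22) depend on the waveform. The dynamical stability of the solitons is not proved here.

In conclusion, the rescaling $\chi\to\chi J_0(\alpha)$ captures only part of the control offered by a modulated Zeeman field. For harmonic driving, the product $J_\nu J_{-\nu}$ determines the lobes exactly. With shaped driving, the zero-momentum edge can be flattened to any even order below $\chi T$, and asymptotically no further. The binding exponent of the resulting exact solitons falls from the averaged optimum $4/3$ toward $1$ as $\chi T$ grows.
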